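\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Om}{\Omega}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf Dielectric drops with discrete charges: metastability up to the Rayleigh limit and the barrier to ion evaporation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a liquid drop that carries finitely many solvated elementary charges and whose dielectric constant is at least that of the surrounding fluid. In Rayleigh's continuum model the ball is not a local minimizer at any positive charge. In the discrete model with matched dielectric constants, global minimizers are known to disappear at a vanishing fraction of the Rayleigh charge. We prove that Rayleigh's prediction nevertheless holds for the discrete model, for every dielectric contrast, when the solvation radius is small compared to the drop. Nearly spherical local minimizers exist up to any fixed fraction of the Rayleigh charge less than one, with no regularity imposed on the competitors. Above the Rayleigh charge, nearly spherical states with separated charges are unstable. We also compute the activation energy of the local minimizers to leading order. It equals the solvation energy of a single ion, in agreement with the ion evaporation theory of Iribarne and Thomson.
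\end{abstract}

\tableofcontents

\section{Introduction}

The competition between surface tension and Coulomb repulsion gives rise to a large family of geometric variational problems. When the charge is frozen into the liquid, as in Gamow's model of the nucleus, the theory is well developed. Local minimality can be read off from the second variation \cite{afm}, and the global minimizers have recently been determined completely \cite{cg}.

The situation is different when the charge is free to move. Rayleigh \cite{rayleigh} found that a conducting spherical drop is linearly stable precisely when its charge is below an explicit critical value. This limit is observed in experiments \cite{duft} and is basic to the theory of electrospray \cite{kebarle}. However, it does not describe local minimizers of Rayleigh's energy. Goldman, Novaga and Ruffini \cite{gnr} and Muratov and Novaga \cite{mn} showed that at every positive charge the energy of the ball can be lowered by arbitrarily small perturbations. In the continuum model a charged drop is thus protected by no energy barrier at all. Minimality of the ball has been recovered for small charges by restricting the shapes \cite{gnr}, by adding a bending energy \cite{gnrw}, or by adding an entropic term \cite{mn,dhv,mv}.

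Muratov, Novaga and Zaleski \cite{mnz} studied a regularization that is present in every real drop: the charge consists of $N$ ions, each surrounded by a solvation sphere. Let $\eps$ be the ratio of the solvation radius to the drop radius. For two fluids with the same dielectric constant and sufficiently strong repulsion, they proved that global minimizers exist for $N\le c\eps^{-1}$ and do not exist for $C\eps^{-1}\le N\le c\eps^{-2}$. The Rayleigh limit is of order $\eps^{-3/2}$ and lies deep inside the second range. A drop charged to a fixed fraction of this limit can therefore be at best metastable. Whether discreteness makes it so, and with what barrier, is not decided by the results of \cite{mnz}.

We answer both questions, and we also remove the assumption of dielectric matching, so that the results cover a polar liquid in air. The Rayleigh limit turns out to be the asymptotically sharp threshold for the metastability of nearly spherical drops. Below it, the cheapest way to destabilize the drop is to extract one ion, and the barrier is the solvation energy of that ion. This derives the leading term of the activation energy proposed by Iribarne and Thomson \cite{it} from a variational model, with no ansatz on the intermediate shapes.

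The paper is organized as follows. Section \ref{s:model} describes the model and section \ref{s:main} contains the statements. In section \ref{s:charges} we estimate the potential of optimally placed charges in a rough dielectric. Section \ref{s:below} treats charges below the Rayleigh limit and contains the proofs of Theorems \ref{t:exist} and \ref{t:barrier}. Section \ref{s:above} treats charges above it and contains the proof of Theorem \ref{t:unstable}.

\section{Model}\label{s:model}

Let the ambient fluid have permittivity $\epsilon_a$ and the drop have permittivity $k\epsilon_a$, with $k\ge1$. Let $\sigma$ be the surface tension, $e$ the elementary charge, $r_s$ the solvation radius and $r_d$ the radius of a ball with the volume of the drop. We measure lengths in units of $r_d$ and energies in units of $\sigma r_d^2$, and set
\[
\eps:=\frac{r_s}{r_d},\qquad \gamma:=\frac{e^2}{4\pi\epsilon_a\sigma r_s^3}.
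\]
The material parameters $k\geq 1$ and $\gamma>0$ are arbitrary and fixed, while $\eps\to0$. We write $B_r=B_r(0)$. Inclusions between measurable sets are understood up to null sets.

For measurable $\Om\subset\R^3$ let
\[
a_\Om:=1+(k-1)\chi_\Om,\qquad L_\Om:=-\tfrac1{4\pi}\nabla\cdot(a_\Om\nabla\,\cdot\,),
\]
and let $G_\Om$ be the Green's function of $L_\Om$ in $\R^3$. If $\Om$ contains a ball centered at $x$, the interaction of a charge at $x$ with the polarization it induces is given by
\[
R_\Om(x):=\lim_{y\to x}\Big(G_\Om(x,y)-\frac1{k|x-y|}\Big).
\]
For an $n$-tuple $X=(x_1,\dots,x_n)$ of such points we define
\begin{equation}\label{E}
H(\Om,X):=\sum_{i<j}G_\Om(x_i,x_j)+\frac12\sum_iR_\Om(x_i),\qquad
E_\eps(\Om,X):=P(\Om)+\gamma\eps^3H(\Om,X),
\end{equation}
where $P$ is the perimeter. The admissible class for $N$ charges is
\[
\mathcal A_\eps:=\big\{(\Om,X):\ P(\Om)<\infty,\ |\Om|=|B_1|,\ B_\eps(x_1),\dots,B_\eps(x_N)\subset\Om\text{ are disjoint}\big\}.
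\]
It carries the topology of $L^1$ convergence of $\Om$ and convergence of $X$ in $\R^{3N}$. For $k=1$ we have $G_\Om(x,y)=|x-y|^{-1}$ and $R_\Om=0$, and this is exactly the model of \cite{mnz}.

Let $\D_\Om(\rho):=\iint G_\Om\,d\rho\,d\rho$. Suppose that the balls $B_r(x_i)$ are disjoint and $a_\Om=k$ on them, and let $\rho$ be the sum of the uniform probability measures on these balls. By the mean value property, the potential of $\rho$ equals $\sum_iG_\Om(\cdot,x_i)$ outside the balls, and
\begin{equation}\label{smear}
\tfrac12\D_\Om(\rho)=H(\Om,X)+\frac{3n}{5kr}.
\end{equation}
We call this \emph{smearing} the charges. Taking $r=\eps$ shows that $\gamma\eps^3H$ is, up to a constant, the field energy of uniformly charged solvation spheres.

The continuum counterpart of \eqref{E} is Rayleigh's energy
\[
P(\Om)+\frac{q^2}2I(\Om),\qquad q^2:=\gamma\eps^3N^2,
\]
where $I$ is the inverse of the Newtonian capacity, normalized by $I(B_1)=1$. The Rayleigh limit is $q^2=16\pi$, that is,
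\[
N=N_R:=\Big(\frac{16\pi}{\gamma\eps^3}\Big)^{1/2}.
\]

\section{Main results}\label{s:main}

Fix $\theta\in(0,1)$ and $\kappa\in(0,\frac1{10}]$. Below the Rayleigh limit we assume that
\begin{equation}\label{range}
\frac\theta\eps\le N\le(1-\theta)N_R,\qquad \frac{\eps^{-\kappa}}{\sqrt N}\le\delta\le\frac{\eps^\kappa}{\eps N}.
\end{equation}
The range of $\delta$ is non-empty for small $\eps$. Let $\cN_\delta$ be the closed set of all $(\Om,X)\in\mathcal A_\eps$ for which there is $z\in\R^3$ with
\begin{equation}\label{nbhd}
\max_i|x_i-z|\le1+\delta,\qquad |\Om\setminus B_{1+\delta}(z)|+|B_{1-\delta}(z)\setminus\Om|\le v:=\eps^{3-\kappa/2}.
\end{equation}
These configurations may have spikes, cavities and detached droplets, and their charges may be arranged in any way. For $u:\Sp\to(-1,1)$ we write $K_u:=\{ry:\ y\in\Sp,\ 0\le r<1+u(y)\}$, and we set $\beta:=\kappa/40$.

\begin{theorem}\label{t:exist}
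There exist $\eps_0,c,C>0$, depending only on $k,\gamma,\theta,\kappa$, such that if $\eps<\eps_0$ and \eqref{range} holds, then $E_\eps$ attains its minimum over $\cN_\delta$. Every minimizer $(\Om,X)$ is an interior point of $\cN_\delta$, and hence a local minimizer of $E_\eps$ in $\mathcal A_\eps$. After a translation, $\Om=K_u$ with $u\in C^{1,\beta}(\Sp)$, and
\[
\|u\|_{L^\infty}\le CN^{-1/2}|\log\eps|^2,\qquad |x_i-x_j|\ge cN^{-1/2}\quad(i\ne j).
\]
Moreover, as $\eps\to0$,
\[
\|u\|_{C^{1,\beta}}\to0,\qquad E_\eps(\Om,X)-4\pi-\frac{q^2}2\to0,\qquad \frac1N\sum_{i=1}^N\delta_{x_i}\rightharpoonup\frac1{4\pi}\mathcal H^2\lfloor_{\Sp}.
\]
\end{theorem}

At a fixed fraction of the Rayleigh charge, the theorem allows $\delta$ as large as $\eps^{1/2+\kappa}$, up to a constant. This is optimal up to the factor $\eps^\kappa$; see Remark \ref{r:basin}.

We next measure how stable these states are.

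\begin{definition}
The \emph{activation energy} of $(\Om,X)\in\mathcal A_\eps$ is
\[
\mathcal B(\Om,X):=\inf\,\sup_{t\in[0,1]}E_\eps(\Om_t,X_t)-E_\eps(\Om,X),
\]
where the infimum is over continuous paths in $\mathcal A_\eps$ that lead from $(\Om,X)$ to a configuration of strictly lower energy. The \emph{solvation energy} is
\[
\cS:=\inf\Big\{P(A)+\frac\gamma2R_A(0):\ B_1\subset A\subset\R^3,\ |A|<\infty\Big\}.
\]
\end{definition}

Thus $\cS\eps^2$ is the least energy needed to transfer one ion from the bulk of the liquid into an isolated cluster.

\begin{theorem}\label{t:barrier}
Let $\eps\to0$, with \eqref{range} and $\gamma\eps N\ge4\cS$. Then the minimizers in Theorem \ref{t:exist} satisfy
\[
\mathcal B(\Om,X)=(\cS+o(1))\,\eps^2 .
\]
The lower bound holds also without the condition $\gamma\eps N\ge4\cS$.
\end{theorem}

In physical units the barrier is $\cS\sigma r_s^2$. To leading order it depends neither on the size of the drop nor on its charge. We do not resolve the field-dependent correction of \cite{it}, which in our units is of order $\eps^{9/4}$.

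\begin{remark}
Since $R_{B_r}(0)=(1-k^{-1})/r$, we have
\[
4\pi\le\cS\le\min_{r\ge1}\Big\{4\pi r^2+\frac{\gamma}{2r}\Big(1-\frac1k\Big)\Big\},
\]
and the right-hand side is the sum of a surface energy and Born's energy \cite{born}. If $\gamma(k-1)\le16\pi$, then $\cS=4\pi+\frac\gamma2(1-k^{-1})$. Indeed, the divergence theorem gives $P(A)\ge4\pi+2\int_{A\setminus B_1}|x|^{-1}$, and the first formula in \eqref{var} below gives $R_A(0)\ge R_{B_1}(0)-\frac{k-1}{4\pi}\int_{A\setminus B_1}|x|^{-4}$. In particular, $\cS=4\pi$ in the model of \cite{mnz}.
\end{remark}

Our last result shows that the barrier disappears above the Rayleigh limit.

\begin{theorem}\label{t:unstable}
There exist $\eps_0,\eta>0$, depending only on $k,\gamma,\theta$, with the following property. Let $\eps<\eps_0$ and $(1+\theta)N_R\le N\le N_R/\theta$, and let $(\Om,X)\in\mathcal A_\eps$ satisfy
\begin{equation}\label{near}
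\begin{gathered}
|\Om\triangle B_1|\le\eta,\qquad \max_i|x_i|\le1+\eta,\qquad \min_{i\neq j}|x_i-x_j|\ge4\eps,\\
E_\eps(\Om,X)\le4\pi+\tfrac12q^2+\eta.
\end{gathered}
\end{equation}
Then there is a smooth volume-preserving deformation of $(\Om,X)$ within $\mathcal A_\eps$ along which the energy strictly decreases, by at least $\eta$ in total. In particular, $(\Om,X)$ is not a local minimizer, and $\mathcal B(\Om,X)=0$.
\end{theorem}

The minimizers in Theorem \ref{t:exist} satisfy \eqref{near} for small $\eps$. Hence local minimizers obeying \eqref{near} exist below the Rayleigh limit and do not exist above it. We make no claim about the transition window $N/N_R\to1$.

\subsection{Structure of the proof}

Theorem \ref{t:exist} cannot be deduced from convergence of the energies. The ball is not a local minimizer of the limit, and near the Rayleigh limit the barrier $\eps^2$ is far smaller than the discreteness correction $N^{-1/2}\sim\eps^{3/4}$ to the energy.

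We first show that optimally placed charges in a drop that is $\delta$-close to a ball generate a potential that is $\delta$-close to the equilibrium potential, however rough the drop is (Lemma \ref{l:pot}). This extends estimates for Fekete points on smooth conductors due to Dahlberg \cite{dahlberg} and Korevaar and Monterie \cite{km}. It follows that relocating one charge costs only $O(\eps^3N\delta)=o(\eps^2)$, which is less than the area of a solvation sphere. This is where discreteness acts. It makes constrained minimizers almost minimal for the perimeter \emph{uniformly in $\eps$}, although the obstacles $B_\eps(x_i)$ have unbounded curvature (Proposition \ref{p:reg}). Below the scale $\eps$ we combine this with a decay estimate for the field energy of the kind used in \cite{fj,dhv}.

For regular drops we prove a stability inequality in the spirit of Fuglede \cite{fuglede}, with Rayleigh's sharp constant (Proposition \ref{p:stab}). The discreteness correction is never computed. We only bound its variation with the shape, by transporting the charges, an idea that comes from the theory of Coulomb gases \cite{ls}. A penalization in the spirit of \cite{cl,afm} extends the conclusion to all configurations of nearly minimal energy, and a cut around an escaping ion then gives the barrier. For Theorem \ref{t:unstable} we use Rayleigh's spheroidal mode, modified so that it moves the solvation spheres rigidly.

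\section{Optimal positions of the charges}\label{s:charges}

\subsection{Preliminaries}

From now on $\eps$ is small, $\ell:=N^{-1/2}$, and the constants $c,C>0$ depend only on $k,\gamma,\theta,\kappa$. The Dirichlet and Thomson principles read
\begin{equation}\label{var}
\D_\Om(\rho)=\max_\psi\Big\{2\int\psi\,d\rho-\frac1{4\pi}\int a_\Om|\nabla\psi|^2\Big\}
=\min_{\nabla\cdot D=4\pi\rho}\ \frac1{4\pi}\int a_\Om^{-1}|D|^2 .
\end{equation}
If $\Om$ and $F$ both contain balls around the charges, the second formula and \eqref{smear} give
\begin{equation}\label{mono}
H(F,X)\le H(\Om,X)+C\int_{\Om\setminus F}\Big|\nabla\sum_iG_\Om(\cdot,x_i)\Big|^2 .
\end{equation}
In particular, adding liquid does not increase $H$. Testing the first formula with the potential in a homogeneous medium, and comparing with a ball, we get
\begin{equation}\label{robin}
\frac{k-1}{4\pi k^2}\int_{\R^3\setminus\Om}\frac{dy}{|x-y|^4}\le R_\Om(x)\le\frac1r\qquad\text{if }B_r(x)\subset\Om .
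\end{equation}
We have $H(\lambda\Om,\lambda X)=H(\Om,X)/\lambda$. Also, $H$ is continuous under $L^1$ convergence of the sets and convergence of the charges to distinct points, as long as the sets contain the balls $B_\eps(x_i)$. Convexity of balls and the isoperimetric inequality give
\begin{equation}\label{per}
P(F\cap B_r(x))\le P(F),\qquad P(F\cup B_r(x))\le P(F)+\tfrac3r|B_r(x)\setminus F| .
\end{equation}
The deviation of $\Om$ from minimality in a ball $B$ is
\[
\Psi(\Om,B):=\sup\{P(\Om,B)-P(F,B):\ F\triangle\Om\Subset B\}.
\]

Besides the Caccioppoli inequality, local boundedness, and the Harnack and weak Harnack inequalities for $L_\Om$ \cite[Chapter 8]{gt}, we use the following known results.
\begin{enumerate}[(T1)]
\item \cite{lsw,gw} We have $c\le|x-y|G_\Om(x,y)\le C$. The Green's function of $L_\Om$ in $B_{4r}(x)$ obeys the same lower bound at $(x,y)$ if $|x-y|\le2r$. For $t>0$, the function $\min(G_\Om(\cdot,y),t)$ is the potential of a probability measure supported in $\overline B_{C/t}(y)$.
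\item \cite{gw} The gradient of the Green's function of $L_\Om$ in any domain is bounded in weak $L^{3/2}$ by a constant depending only on $k$. Consequently, if $L_\Om w=\nabla\cdot g$ in a domain, $w$ vanishes on its boundary and at infinity, and $|g|\le\chi_A$, then $|w|\le C|A|^{1/3}$.
\item \cite{lv} If $\partial\Om$ is a surface with bounded $C^{1,\beta}$ character, $r\le1$, and $L_\Om f=g$ in $B_r(x)$, then $|\nabla f|\le C(r^{-1}\operatorname{osc}_{B_r(x)}f+r\|g\|_{L^\infty})$ in $B_{r/2}(x)$.
\item \cite{tam82,tam84} Let $\alpha\in(0,\frac12)$. If $\Om_n\to B_1$ in $L^1$ and $\Psi(\Om_n,B_r(x))\le Cr^{2+2\alpha}$ for all $n$, $x$ and $r\le1$, then $\Om_n=K_{u_n}$ for large $n$, and $u_n\to0$ in $C^{1,\alpha'}(\Sp)$ for every $\alpha'<\alpha$.
\end{enumerate}

\subsection{Potential estimates}

Let $K=K_u$ with $\|u\|_{C^{1,\beta}}\le\frac14$, and let $I=I(K)$. Let $U$ be the Newtonian potential of the equilibrium probability measure of $\overline K$, so that $U=I$ in $K$ and $(1+|x|)|\nabla U|\le C$. Let $\ell\le d\le\frac1{10}$. We consider a set $\Om$ and a compact set $Z$ of allowed positions such that $\Om$ contains a neighborhood of $Z$ and
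\begin{equation}\label{setting}
(1-d)K\subset\Om,\qquad |\Om\setminus(1+d)K|\le d^3,\qquad (1-2d)\overline K\subset Z\subset(1+d)\overline K .
\end{equation}
No hard-core constraint is imposed on the charges here. For $X\in Z^N$ we set
\[
\phi:=\frac1N\sum_jG_\Om(\cdot,x_j),\qquad \phi_i:=\frac1N\sum_{j\ne i}G_\Om(\cdot,x_j),
\]
so that
\begin{equation}\label{remove}
H(\Om,X)=H(\Om,X\setminus x_i)+N\phi_i(x_i)+\tfrac12R_\Om(x_i).
\end{equation}

\begin{lemma}\label{l:pot}
Assume \eqref{setting}.
\begin{enumerate}[(i)]
\item If $n<N$ and $X\in Z^n$, there is $y\in Z$ with $H(\Om,X\cup y)\le H(\Om,X)+nI+CNd$.
\item If $X\in Z^N$ minimizes $H(\Om,\cdot)$ for the given position of $x_1$, then $\phi\ge U-Cd$ in $\R^3$, and $\phi_i\ge I-C(d+r)$ in $B_r(x_i)$ for all $i$ and $r>0$.
\item If $X$ minimizes $H(\Om,\cdot)$ over $Z^N$, then for all $i$, $r>0$ and $x\in\R^3$,
\begin{gather}
R_\Om(x_i)\le CNd,\qquad \sum_{j\ne i,\ |x_j-x_i|\le r}\frac1{|x_i-x_j|}\le CN(d+r),\label{count}\\
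|\phi(x)-U(x)|\le Cd+\frac C{N\dist(x,X)} .\label{potest}
\end{gather}
In particular, $|x_i-x_j|\ge c/(Nd)$ for $i\neq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We repeatedly use that $1/(Nd)\le d$.

\emph{Step 1: capacitary potentials.} Let $V_t$ be the capacitary potential of $t\overline K$ for $L_\Om$, equal to $1$ on $t\overline K$. If $1+d\le t\le1+Cd$, we apply (T2) to $V_t-U(\cdot/t)/I$ outside $t\overline K$ and obtain
\begin{equation}\label{Vt}
|V_t-U/I|\le Cd .
\end{equation}
We claim that $V:=V_{1-2d}$ satisfies
\begin{equation}\label{V}
V\ge U/I-Cd .
\end{equation}
Let $M:=\sup_{(1+d)K}(1-V)$. By the maximum principle and \eqref{Vt}, we have $V\ge(1-M)V_{1+d}\ge U/I-M-Cd$. Choose $C_1$ so that $(1-2d)K$ fills a fixed fraction of $B_{C_1d}(x)$ for every $x\in(1+d)K$. In $B_{4C_1d}(x)$ the supersolution $M+C_2d-(1-V)$ is non-negative for a suitable $C_2$, and it equals $M+C_2d$ on $(1-2d)K$. The weak Harnack inequality gives $1-V(x)\le(1-c)(M+C_2d)$. Hence $M\le Cd$, and \eqref{V} follows.

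\emph{Step 2: proof of (i).} Let $\nu$ be the equilibrium probability measure of $(1-2d)\overline K$ for $L_\Om$. Since $a_\Om\ge1$, its potential is everywhere at most $I/(1-2d)$. On $(1-2d)\overline K$ we have $R_\Om\le C/d\le CNd$ by \eqref{robin}. It remains to average $H(\Om,X\cup y)-H(\Om,X)$ with respect to $d\nu(y)$.

\emph{Step 3: proof of (ii).} Let $\mu_j$ be the probability measure with potential $\min(G_\Om(\cdot,x_j),1/d)$. Then $\iint G_\Om\,d\mu_i\,d\mu_j\le\min(G_\Om(x_i,x_j),1/d)$. The average $\bar\mu$ of $\mu_2,\dots,\mu_N$ is supported within distance $Cd$ of $K$. Testing \eqref{var} with $U$ gives
\[
\D_\Om(\bar\mu)\ge2\int U\,d\bar\mu-I-C|\Om\setminus K|\ge I-Cd .
\]
The diagonal terms contribute at most $2d$ to $\D_\Om(\bar\mu)$. Hence $\phi_i(x_i)\ge I-Cd$ for some $i\ge2$. Moving this charge to a point $y\in(1-2d)\overline K$ does not lower the energy, so
\[
\phi(y)\ge\phi_i(y)\ge\phi_i(x_i)-\frac{R_\Om(y)}{2N}\ge I-Cd .
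\]
The maximum principle and \eqref{V} now give $\phi\ge(I-Cd)V\ge U-Cd$ in $\R^3$. For any $i$ and $r\ge d$ it follows that $\phi_i\ge I-C(d+r)$ on $\partial B_r(x_i)$, and therefore in $B_r(x_i)$, because $\phi_i$ is a supersolution. The case $r<d$ follows from the case $r=d$.

\emph{Step 4: proof of (iii).} By \eqref{remove}, (i) and minimality,
\[
\phi_i(x_i)+\frac{R_\Om(x_i)}{2N}\le I+Cd .
\]
Together with (ii), this bounds $R_\Om(x_i)$. For $r\ge d$, the supersolution $w:=\phi_i-I+Cr$ is non-negative in $B_{4r}(x_i)$, and $w(x_i)\le C'r$. Write $w=w_1+w_2$, where $w_1$ is the Green potential in $B_{4r}(x_i)$ of the masses $1/N$ at those $x_j\ne x_i$ with $|x_j-x_i|\le2r$. Then $w_2\ge0$, and $L_\Om w_2=0$ in $B_{2r}(x_i)$. Evaluating at $x_i$ and using (T1), we obtain the second inequality in \eqref{count}.

Now take $r=d$. Harnack's inequality gives $w_2\le Cd$ in $\overline B_d(x_i)$. If $x$ lies in this ball and $x_i$ is the charge nearest to $x$, then $|x-x_j|\ge\frac12|x_i-x_j|$ for all $j$, so $w_1(x)\le Cd$ by \eqref{count}. This proves \eqref{potest} when $\dist(x,X)\le d$. In the remaining region the maximum principle gives $\phi\le(I+Cd)V_{1+Cd}$, and we conclude by \eqref{Vt}.
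\end{proof}

When the drop itself is regular, we may take $d=\ell$. We use the layers
\[
S_0:=\{\dist(\cdot,\partial K)\le\ell\},\qquad S_j:=\{2^{j-1}\ell<\dist(\cdot,\partial K)\le2^j\ell\}\quad(j\geq 1).
\]

\begin{lemma}\label{l:smooth}
Let $\Om=K$ and $d=\ell$ in \eqref{setting}, and let $X$ minimize $H(K,\cdot)$ over $Z^N$. There is $r_0=c\ell\le\ell/3$ such that the balls $B_{2r_0}(x_i)$ are disjoint and $a_K=k$ on them. If $\bar\phi$ is obtained from $\phi$ by smearing the charges over $B_{r_0/2}(x_i)$, then
\begin{equation}\label{layers}
|\nabla\bar\phi|\le C,\qquad \int_{S_j}|\nabla(\bar\phi-U)|^2\le C2^{-j}\ell\quad\text{whenever }2^j\ell\le10 .
\end{equation}
\end{lemma}

\begin{proof}
The charges are $c\ell$-separated by Lemma \ref{l:pot}. If $k>1$, then \eqref{robin} and $R_K(x_i)\le C/\ell$ give $\dist(x_i,\partial K)\ge c\ell$. If $k=1$, then $a_K$ is constant. This gives $r_0$.

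We have $0\le L_K\bar\phi\le C/\ell$. By \eqref{potest} outside the smearing balls and the maximum principle inside them, $\psi:=\bar\phi-U$ satisfies $|\psi|\le C\ell$. Applying (T3) at scale $\ell$ gives $|\nabla\bar\phi|\le C$, and hence the estimate in $S_0$. Away from $\partial K$ the function $\psi$ is superharmonic. Testing with $\zeta^2(\sup\psi-\psi)$, where $\zeta$ is a cutoff function adapted to $S_j$, gives $\int_{S_j}|\nabla\psi|^2\le C\ell^2\int|\nabla\zeta|^2\le C2^{-j}\ell$.
\end{proof}

\section{Case of subcritical charge}\label{s:below}

\subsection{The reduced energy}

Throughout this section we assume \eqref{range}. For $\delta\le d\le8\delta$ this implies
\begin{equation}\label{scales}
c\eps^{3/4}\le\ell\ll d\le C\eps^\kappa,\qquad Nd\le C\eps^{\kappa-1},\qquad \frac{q^2d}N\le C\eps^{2+\kappa},\qquad q^2d^2\le C\eps^{1+2\kappa} .
\end{equation}
Let $\cV_d$ be the class of sets of finite perimeter with $B_{1-d}\subset\Om$ and $|\Om\setminus B_{1+d}|\le d^3$. For $\Om\in\cV_d$ we define
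\begin{gather*}
Z_d(\Om):=\{x\in\overline B_{1+d}:\ B_\eps(x)\subset\Om\},\qquad W_d(\Om):=\gamma\eps^3\min_{X\in Z_d(\Om)^N}H(\Om,X),\\
\F_d(\Om):=P(\Om)+W_d(\Om)+10\,\big||\Om|-|B_1|\big| .
\end{gather*}
Lemma \ref{l:pot} applies with $K=B_1$, $I=1$ and $U=\min(1,|x|^{-1})$. It shows that optimal charges are $c\eps^{1-\kappa}$-separated, so their solvation spheres are disjoint. The functional $\F_d$ is lower semicontinuous in $L^1$.

For bounded $\Om$, we write $W(\Om)$ and $\F(\Om)$ for the same quantities defined without the restriction $x\in\overline B_{1+d}$. They coincide with $W_{8\delta}$ and $\F_{8\delta}$ on
\[
\cU:=\{\Om\in\cV_{8\delta}:\ \Om\subset B_{1+8\delta}\}.
\]
By the direct method $E_*:=\min_{\cU}\F$ is attained. Repeated use of Lemma \ref{l:pot}(i) gives
\begin{equation}\label{Estar}
E_*\le4\pi+W(B_1)\le4\pi+\tfrac12q^2(1+C\ell)<39 .
\end{equation}

\begin{lemma}\label{l:local}
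Let $\delta\le d\le8\delta$ and $\Om,F\in\cV_d$.
\begin{enumerate}[(i)]
\item For every $X\in Z_d(\Om)^N$,
\[
\gamma\eps^3H(\Om,X)\ge W_d(\Om)+\tfrac12\gamma\eps^3R_\Om(x_1)-C\eps^{2+\kappa}.
\]
\item If $\Om\triangle F\subset B_r(x_0)$ with $x_0\in\overline B_{1+d}$ and $r\le2$, then
\[
W_d(F)\le W_d(\Om)+C\big(\eps^{2+\kappa}+\eps^{1+2\kappa}r+r^3\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) we may assume that $X$ is optimal for the given $x_1$. Then $\phi_1(x_1)\ge1-Cd$ by Lemma \ref{l:pot}(ii). We remove $x_1$ using \eqref{remove}, and insert a new charge using Lemma \ref{l:pot}(i). The error is $C\gamma\eps^3Nd\le C\eps^{2+\kappa}$.

For (ii), assume first that $r\ge1/(Nd)$, so that $r\ge\eps$. Let $X$ be optimal for $\Om$, let $J$ index the charges in $B_{3r}(x_0)$, and let $X'$ consist of the other charges. By \eqref{count}, $n:=|J|$ satisfies $n+1\le CNr(d+r)$. Lemma \ref{l:pot}(ii) and \eqref{count} give
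\[
H(\Om,X)-H(\Om,X')\ge\sum_{i\in J}\Big(N\phi_i(x_i)-\sum_{j\in J\setminus\{i\}}G_\Om(x_i,x_j)\Big)\ge nN\big(1-C(d+r)\big).
\]
The function $\phi':=\frac1N\sum_{j\notin J}G_\Om(\cdot,x_j)$ solves $L_\Om\phi'=0$ in $B_{2r}(x_0)$. By \eqref{potest}, the average of $|\phi'-1|$ over this ball is at most
\[
C(d+r)+\frac{C(n+1)}{Nr}\le C(d+r).
\]
Local boundedness and the Caccioppoli inequality give $\int_{B_r(x_0)}|\nabla\phi'|^2\le Cr(d+r)^2$. The charges in $X'$ belong to $Z_d(F)$, and \eqref{mono} yields
\[
H(F,X')\le H(\Om,X')+CN^2r(d+r)^2 .
\]
Finally, we insert $n$ charges into $F$ by Lemma \ref{l:pot}(i), at a cost of at most $nN(1+Cd)$. Altogether $W_d(F)\le W_d(\Om)+Cq^2r(d+r)^2$. For general $r$ we apply this with $r+1/(Nd)$ in place of $r$ and use \eqref{scales}.
\end{proof}

\subsection{Uniform regularity}

\begin{lemma}\label{l:decay}
There is $C_0=C_0(k)$ such that for every $\vartheta\in(0,\frac18)$ there is $\eta>0$ with the following property. If $\Psi(\Om,B_r)\le\eta r^2$ or $|\Om\cap B_r|\le\eta r^3$, and $L_\Om f=g$ in $B_r$, then
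\[
\int_{B_{\vartheta r}}|\nabla f|^2\le C_0\vartheta^3\int_{B_r}|\nabla f|^2+C_0r^5\|g\|_{L^\infty}^2 .
\]
\end{lemma}

\begin{proof}
After scaling and subtracting the solution with zero boundary values, we may assume that $r=1$ and $g=0$. Consider a sequence of counterexamples with $\eta\to0$, normalized so that $f$ has zero mean and $\int_{B_1}|\nabla f|^2=1$. Along a subsequence, the sets converge in $L^1_{loc}(B_1)$ to a perimeter minimizer, possibly empty. The solutions converge weakly to a solution for the limit set, and testing the equations with a cutoff times the difference shows that the convergence is strong in $H^1_{loc}$. Minimal boundaries in $B_1\subset\R^3$ are smooth, with universal estimates in $B_{1/2}$ \cite[Part III]{maggi}. By (T3) the limit satisfies $|\nabla f|\le C(k)$ in $B_{1/4}$. This is a contradiction if $C_0$ is large.
\end{proof}

We set $\Lambda:=\eps^{-1+\kappa/4}$.

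\begin{proposition}\label{p:reg}
Let $F_0\in\cU$ satisfy $\F(F_0)\le E_*+\cS\eps^2$, and let $\Om$ minimize $\F(F)+\Lambda|F\triangle F_0|$ over $F\in\cU$. Then $\Om=K_u$, and $\|u\|_{C^{1,\beta}}\to0$ uniformly as $\eps\to0$.
\end{proposition}

\begin{proof}
Let $d=8\delta$, fix $x\in\R^3$, and write $\Psi(r):=\Psi(\Om,B_r(x))$. By (T4) it suffices to show that
\begin{equation}\label{almostmin}
\Psi(r)\le Cr^{2+\kappa/10}\qquad\text{for all }r\le1 .
\end{equation}
Let $F\triangle\Om\Subset B_r(x)$, and put $F':=(F\cup B_{1-d})\cap B_{1+d}\in\cU$. Then $F'\triangle\Om\subset F\triangle\Om$, and $P(F')\le P(F)+Cr^3$ by \eqref{per}.

\emph{Step 1: large scales.} We compare $\Om$ with $F'$ in two ways: by the minimality of $\Om$, and by the inequality $\F(\Om)\le E_*+\cS\eps^2\le\F(F')+\cS\eps^2$. Using Lemma \ref{l:local}(ii), we obtain
\[
\Psi(r)\le C\big(r^3+\min(\Lambda r^3,\eps^2)+\eps^{2+\kappa}+\eps^{1+2\kappa}r\big).
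\]
Since $\min(\Lambda r^3,\eps^2)\le(\Lambda\eps)^{2/3}r^2=\eps^{\kappa/6}r^2$, this gives
\begin{equation}\label{large}
\Psi(r)\le C(r+\eps^{\kappa/6})\,r^2\qquad\text{for }r_\eps:=\eps^{1+\kappa/4}\le r\le1 .
\end{equation}

\emph{Step 2: small scales.} Let $r\le\eps$ and let $X$ be optimal for $\Om$. Let $f$ be the potential of the unit charges at $X$, smeared over the balls $B_\eps(x_i)$, and put $J(r):=\eps^3\int_{B_r(x)}|\nabla f|^2$. At most one of these balls meets $B_r(x)$. Hence $F'':=F'\cup\bigcup_iB_\eps(x_i)$ satisfies $P(F'')\le P(F)+Cr^3/\eps$ by \eqref{per}. Comparing $\Om$ with $F''$, keeping the charges fixed and using \eqref{mono}, we get
\begin{equation}\label{small}
\Psi(r)\le Cr^3/\eps+CJ(r)\qquad\text{for }r\le\eps .
\end{equation}
We have $|L_\Om f|\le C\eps^{-3}$. By \eqref{potest}, \eqref{scales} and the maximum principle in the solvation spheres, the oscillation of $f$ in $B_{2\eps}(x)$ is at most $C/\eps$. Thus $J(\eps)\le C\eps^2$.

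Fix $\vartheta$ with $C_0\vartheta^3\le\frac12\vartheta^{5/2}$, and let $\eta$ be as in Lemma \ref{l:decay}. We claim that for a large $C_1$,
\[
J(r)\le C_1r^{5/2}\eps^{-1/2}\qquad\text{for }r=\vartheta^j\eps,\ j\ge0 .
\]
Suppose that this holds at $r$. Then $\Psi(r)\le\eta r^2$ for small $\eps$. This follows from \eqref{large} if $r\ge r_\eps$, and from \eqref{small} if $r<r_\eps$, since then $(r/\eps)^{1/2}\le\eps^{\kappa/8}$. Lemma \ref{l:decay} gives $J(\vartheta r)\le\frac12\vartheta^{5/2}J(r)+Cr^5\eps^{-3}$, which is the claim at $\vartheta r$ if $C_1$ is large.

Consequently $\Psi(r)\le C(r/\eps)^{1/2}r^2$ for all $r\le\eps$. Finally, $(r/\eps)^{1/2}\le r^{\kappa/10}$ for $r\le r_\eps$, and $\eps^{\kappa/6}\le r^{\kappa/10}$ for $r\ge r_\eps$. This proves \eqref{almostmin}.
\end{proof}

\subsection{A stability inequality}

For $u\in C^1(\Sp)$ and points $y,y'$ of a geodesic disk $Y\subset\Sp$, we have
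\begin{equation}\label{log}
|u(y)-u(y')|\le C|\log\eps|^{1/2}\|\nabla u\|_{L^2(Y)}+C\eps^2\|\nabla u\|_{L^\infty}.
\end{equation}
To see this, bound the deviation of $u(y)$ from its mean over $Y$ by $C\int_Y|\nabla u(p)||y-p|^{-1}dp$, and split the integral at $|y-p|=\eps^2$. The same inequality holds with $Y=\Sp$.

\begin{proposition}\label{p:stab}
There is $\eta>0$ such that if $\|u\|_{C^{1,\beta}}\le\eta$, $|K_u|=|B_1|$ and $K_u$ has its barycenter at the origin, then
\[
P(K_u)+W(K_u)\ge4\pi+W(B_1)+c\|u\|_{H^1}^2-C\ell^2|\log\eps|^3 .
\]
\end{proposition}

\begin{proof}
Let $Z_u:=\{ry:\ y\in\Sp,\ 0\le r\le1+u(y)-\eps\}$, and put
\[
w(u):=\frac2{N^2}\min_{X\in Z_u^N}H(K_u,X).
\]
The center of any ball $B_\eps(x)\subset K_u$ lies in $Z_u$. Hence $W(K_u)\ge\frac12q^2w(u)$, with equality for $u=0$.

\emph{Step 1: comparison with the continuum.} We show that
\begin{equation}\label{transport}
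\big|w(u)-w(0)-I(K_u)+1\big|\le C\Gamma,\qquad \Gamma:=\ell|\log\eps|^{3/2}\big(\|u\|_{H^1}+\eps\big).
\end{equation}
Fix $t\in[0,1]$, let $K=K_{tu}$, and let $X$ be optimal for $w(tu)$. Let $r_0$ and $\bar\phi$ be as in Lemma \ref{l:smooth}. Write $\hat x=x/|x|$ and define
\[
\xi(x):=\chi(|x|)u(\hat x)\hat x,\qquad \tilde\xi:=\xi+\sum_i\zeta_i\,\big(\xi(x_i)-\xi\big).
\]
Here $\chi\in C_c^\infty(\frac14,2)$ equals $1$ on $[\frac12,\frac32]$, and $\zeta_i\in C_c^\infty(B_{r_0}(x_i))$ equals $1$ on $B_{r_0/2}(x_i)$, with $|\nabla\zeta_i|\le C/\ell$. Both fields have gradients bounded by $C$.

For small $|s|$, the map $\mathrm{id}+s\xi$ sends $K$ to $K_{(t+s)u}$ and $Z_{tu}$ to $Z_{(t+s)u}$. The map $\Phi:=\mathrm{id}+s\tilde\xi$ agrees with it at the charges and translates each smeared charge rigidly. It also carries $a_K$ to $a_{K_{(t+s)u}}$: if $k>1$ the two maps agree outside $K$, and if $k=1$ the coefficient is constant. We test the second formula in \eqref{var} with the transported flux $(\nabla\Phi\,D/\det\nabla\Phi)\circ\Phi^{-1}$, where $D=-a_K\nabla\bar\phi$. By \eqref{smear},
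\[
w((t+s)u)\le w(tu)+\frac s{4\pi}\int T[\bar\phi]:\nabla\tilde\xi+Cs^2,\qquad T[f]:=a_K\big(2\nabla f\otimes\nabla f-|\nabla f|^2\mathrm{Id}\big).
\]
On the other hand, $I(K)$ is the maximum of $2\psi|_K-\frac1{4\pi}\int|\nabla\psi|^2$ over functions $\psi$ that are constant on $K$. Testing with $U\circ(\mathrm{id}+s\xi)^{-1}$ gives
\[
I(K_{(t+s)u})\ge I(K)+\frac s{4\pi}\int T[U]:\nabla\xi-Cs^2 .
\]
Since $T[U]=0$ in $K$, and $\tilde\xi=\xi$ outside $K\cup S_0$, the two integrals differ by at most
\begin{equation}\label{err}
C\int\big(|\nabla(\bar\phi-U)|+\chi_{S_0}\big)\big(|\nabla\xi|+|\nabla\tilde\xi|\big).
\end{equation}

Let $g(x):=(|u|+|\nabla u|)(\hat x)+\eps$ for $\frac18<|x|<3$, and $g:=0$ elsewhere. Then $|\nabla\xi|\le Cg$. Applying \eqref{log} in the radial projection of $B_{r_0}(x_i)$ gives
\[
\int_{B_{r_0}(x_i)}|\nabla\tilde\xi|^2\le C|\log\eps|\int_{B_{2r_0}(x_i)}g^2 .
\]
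The balls on the right are disjoint, and each ray from the origin meets $S_0\cup\dots\cup S_{j+1}$ in a set of length at most $C2^j\ell$. Therefore
\[
\int_{S_j}\big(|\nabla\xi|^2+|\nabla\tilde\xi|^2\big)\le C2^j\ell\,|\log\eps|\,(\|u\|_{H^1}+\eps)^2 .
\]
We apply the Cauchy--Schwarz inequality and \eqref{layers} in each of the $O(|\log\eps|)$ layers that meet $B_3$, and find that \eqref{err} is at most $C\Gamma$. Thus $f(t):=w(tu)-I(K_{tu})$ satisfies $f(t+s)\le f(t)+C\Gamma|s|+Cs^2$ for both signs of $s$. Summing over a fine partition of $[0,1]$ gives \eqref{transport}.

\emph{Step 2: the continuum inequality.} Write $u=\sum_nu_n$ for the expansion in spherical harmonics of degree $n$. Norms without a subscript are in $L^2(\Sp)$. Let $b:=u/(1+u)$ and let $p(s,y):=\sum_ns^nb_n(y)$ be its harmonic extension to the unit ball, whose $C^1$ norm is at most $C\eta$. We test the capacity of $K_u$ with the function that takes the value $s\in(0,1]$ at the point $y/(s(1-p(s,y)))$. This gives
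\[
\frac{4\pi}{I(K_u)}\le\int_0^1\!\!\int_{\Sp}\frac{1+|\nabla_yp|^2/(1-p)^2}{1-\partial_s(sp)}\,dy\,ds\le4\pi+\int_{\Sp}b+(1+C\eta)\sum_n(n+1)\|b_n\|^2 .
\]
Since $b=u-u^2+O(|u|^3)$ and $\|b-u\|_{H^1}\le C\eta\|u\|_{H^1}$, the right-hand side is at most $4\pi+\int u+\sum_nn\|u_n\|^2+C\eta\|u\|_{H^1}^2$. We also have
\[
P(K_u)\ge4\pi+\int_{\Sp}\Big(2u+u^2+\tfrac12|\nabla u|^2\Big)-C\eta\|u\|_{H^1}^2 .
\]
The constraints give $|\int u+\|u\|^2|\le C\eta\|u\|^2$ and $\|u_0\|+\|u_1\|\le C\eta\|u\|$. Using $I\ge2-1/I$, we arrive at
\[
P(K_u)+\frac{q^2}2I(K_u)-4\pi-\frac{q^2}2\ge\sum_{n\ge2}\frac{n-1}2\Big(n+2-\frac{q^2}{4\pi}\Big)\|u_n\|^2-C\eta\|u\|_{H^1}^2 .
\]
Because $q^2\le16\pi(1-\theta)^2$, this is at least $c\|u\|_{H^1}^2$ for small $\eta$. The proposition follows from \eqref{transport}, Young's inequality and $\eps\le\ell$.
\end{proof}

\subsection{Localizing the minimizers}

Let $K=K_u$ with $u$ small in $C^1$, so that $K$ is star-shaped with respect to every point of $B_{1/2}$. If $B_\eps(x)\subset K$ and $\frac12\le\lambda\le1$, then $\lambda B_\eps(x)+(1-\lambda)B_{1/2}\subset K$, and hence
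\begin{equation}\label{shrink}
B_\eps(\lambda^2x)\subset\lambda K .
\end{equation}
Since $\lambda K\supset\lambda^2K$, monotonicity and scaling give $W(\lambda K)\le\lambda^{-2}W(K)$. For $\lambda\ge1$, scaling gives $W(\lambda K)\le W(K)$.

\begin{lemma}\label{l:thin}
Let $\Om$ be as in Proposition \ref{p:reg}. Then there is $z\in\R^3$ with
\[
B_{1-h}(z)\subset\Om\subset B_{1+h}(z),\qquad h:=C\ell|\log\eps|^2\ll\delta .
\]
If $\Om$ minimizes $\F$ over $\cU$, then in addition $|\Om|=|B_1|$.
\end{lemma}

\begin{proof}
Choose $\lambda$ with $|\lambda\Om|=|B_1|$. Then $|\lambda-1|\le(\frac1{4\pi}+o(1))\,||\Om|-|B_1||$. By \eqref{Estar} we have $P(\Om)+W(\Om)\le40$, so the dilation raises $P+W$ by at most $81|\lambda-1|$. Hence
\begin{equation}\label{dil}
\F(\lambda\Om)+\big||\Om|-|B_1|\big|\le\F(\Om)\le4\pi+W(B_1)+\cS\eps^2 .
\end{equation}
Translating $\lambda\Om$ by its barycenter, we obtain a set $K_{\tilde u}$ with $\|\tilde u\|_{C^{1,\beta}}\to0$. Proposition \ref{p:stab} gives $\|\tilde u\|_{H^1}^2+|\lambda-1|\le C\ell^2|\log\eps|^3$, and then \eqref{log} gives $\|\tilde u\|_{L^\infty}\le C\ell|\log\eps|^2$. This proves the inclusions. It also shows that $K_{\tilde u}\in\cU$. If $\Om$ minimizes $\F$, then \eqref{dil} therefore forces $|\Om|=|B_1|$.
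\end{proof}

The next lemma reduces $\cN_\delta$ to $\cU$. Note that $v\ll\delta^3$ and $\Lambda v^{1/3}\to0$.

\begin{lemma}\label{l:clean}
\begin{enumerate}[(i)]
\item If $(\Om,X)\in\mathcal A_\eps$ satisfies \eqref{nbhd} with $z=0$, there is $s\in[1-2\delta,1-\delta]$ such that $\Om_0:=\Om\cup B_s$ satisfies
\[
P(\Om_0)+10\big||\Om_0|-|B_1|\big|+|\Om_0\setminus\Om|^{2/3}\le P(\Om).
\]
\item If $\Om_0\in\cV_{2\delta}$ and $|\Om_0\setminus B_{1+2\delta}|\le v$, there is $F\in\cU$ with $F\subset\Om_0$ and
\[
\F(F)+\Lambda|\Om_0\setminus F|\le\F_{2\delta}(\Om_0).
\]
In particular, $\F_{2\delta}(\Om_0)\ge E_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $m(s):=|B_s\setminus\Om|$. If $m(1-2\delta)=0$, take $s=1-2\delta$. Otherwise $m'\le m^{2/3}$ on a subset of $(1-2\delta,1-\delta)$ of positive measure, since the contrary would give $v^{1/3}\ge\delta/3$. For almost every such $s$, the isoperimetric inequality gives
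\[
P(\Om\cup B_s)=P(\Om)-P(B_s\setminus\Om)+2m'(s)\le P(\Om)-2m(s)^{2/3},
\]
and the claim follows because $m(s)\le v$.

(ii) Let $d=2\delta$, and let $F$ minimize $\F_d(F)+\Lambda|\Om_0\setminus F|$ among sets with $\Om_0\cap B_{1+2d}\subset F\subset\Om_0$. All these sets have the same $Z_d$. It suffices to show that $F\subset B_{1+4d}$, because then $F\in\cU$ and $\F(F)\le\F_d(F)$.

Let $\phi$ be the normalized potential of optimal charges for $W_d(F)$, and let $x\notin B_{1+4d}$. For $r\le d$ put $m(r):=|F\cap B_r(x)|$ and $J(r):=q^2\int_{B_r(x)}|\nabla\phi|^2$. By \eqref{potest} and the Caccioppoli inequality, $J(d)\le Cd^3$. Comparing $F$ with $F\setminus B_r(x)$ and using \eqref{mono}, we get for almost every $r$
\[
P(F\cap B_r(x))\le2m'(r)+(\Lambda+10)m(r)+CJ(r).
\]
Since $\Lambda v^{1/3}\to0$, the isoperimetric inequality gives $m^{2/3}\le m'+CJ$. Averaging over $(r/2,r)$ yields
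\[
m(r/2)^{2/3}\le2m(r)/r+C_1J(r).
\]
Fix $\vartheta\in(0,\frac18)$ with $C_0\vartheta\le\frac14$, and set
\[
y(r):=\Big(\frac{m(r)}{r^3}\Big)^{2/3}+\frac{4C_1}{\vartheta^2}\,\frac{J(r)}{r^2}.
\]
The last inequality and Lemma \ref{l:decay} show that $y(\vartheta r)\le\frac12y(r)$ whenever $y(r)$ is below a fixed constant. As $y(d)\le(v/d^3)^{2/3}+Cd\to0$, iteration shows that $F$ has density zero at $x$. This proves the inclusion.
\end{proof}

\subsection{Existence results}

\begin{proof}[Proof of Theorem \ref{t:exist}]
Let $(\Om,X)\in\cN_\delta$, with $z=0$ in \eqref{nbhd}, and let $\Om_0$ and $F$ be given by Lemma \ref{l:clean}. Since $H(\Om_0,X)\le H(\Om,X)$, we have
\begin{equation}\label{chain}
E_\eps(\Om,X)\ge\F_{2\delta}(\Om_0)+|\Om_0\setminus\Om|^{2/3}\ge\F(F)+\Lambda|\Om_0\setminus F|+|\Om_0\setminus\Om|^{2/3}\ge E_* .
\end{equation}
Conversely, let $\Om$ minimize $\F$ over $\cU$. Proposition \ref{p:reg} applies to it with $F_0=\Om$, and hence so does Lemma \ref{l:thin}. Together with optimal charges, $\Om$ thus forms an interior point of $\cN_\delta$ with energy $E_*$. Therefore $\min_{\cN_\delta}E_\eps=E_*$. By \eqref{chain}, every minimizer is of this form up to a translation.

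The statements on $u$ follow from Proposition \ref{p:reg} and Lemma \ref{l:thin}, and the separation follows from Lemma \ref{l:smooth} with $K=\Om$. The convergence of the energy follows from \eqref{Estar}, the isoperimetric inequality and the bound $H\ge\frac N2\sum_i\phi_i(x_i)\ge\frac12N^2(1-C\delta)$. Finally, \eqref{layers} gives $\int_{B_3}|\nabla(\bar\phi-U)|^2\le C\ell$. The distribution $L_\Om(\bar\phi-U)$, which is the difference between the smeared empirical measure and the equilibrium measure of $\Om$, therefore tends to zero. The latter measure converges to the uniform measure on $\Sp$ because $u\to0$ uniformly.
\end{proof}

\subsection{Activation energy}

\begin{lemma}\label{l:exit}
If $(\Om,X)\in\cN_\delta$ is not an interior point of $\cN_\delta$, then $E_\eps(\Om,X)\ge E_*+(\cS-o(1))\eps^2$.
\end{lemma}

\begin{proof}
We may assume that $E_\eps(\Om,X)\le E_*+\cS\eps^2$ and that $z=0$ in \eqref{nbhd}. Let $\Om_0$ and $F$ be as in \eqref{chain}, and let $\Om'$ be the set given by Proposition \ref{p:reg} with $F_0=F$. Then $|\Om_0\setminus\Om|\le C\eps^3$ and $\Lambda(|\Om_0\setminus F|+|F\triangle\Om'|)\le C\eps^2$. By Lemma \ref{l:thin} applied to $\Om'$, there is $z'$ with
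\begin{equation}\label{debris}
|\Om_0\setminus B_{1+h}(z')|+|B_{1-h}(z')\setminus\Om|\le C\eps^{3-\kappa/4}\ll v .
\end{equation}
Since $(\Om,X)$ is not an interior point, some charge, say $x_1$, satisfies $|x_1-z'|\ge1+\delta$.

Let $r:=\eps^{1-\kappa/2}\ll\delta$. By \eqref{debris}, $|\Om_0\cap B_{3r}(x_1)|\le C\eps^{3-\kappa/4}\ll r^3$. Hence $B_{2r}(x_1)$ does not meet $B_{1-2\delta}\subset\Om_0$. Moreover, we can choose $r'\in(r,2r)$ such that
\[
A:=\Om_0\cap B_{r'}(x_1),\qquad \Om_1:=\Om_0\setminus A\in\cV_{2\delta}
\]
satisfy $P(A)+P(\Om_1)\le P(\Om_0)+C\eps^{2+\kappa/4}$. Lemma \ref{l:local}(ii) gives $W_{2\delta}(\Om_1)\le W_{2\delta}(\Om_0)+o(\eps^2)$. By \eqref{mono}, (T1) and the Caccioppoli inequality on dyadic annuli,
\[
R_A(x_1)\le R_{\Om_0}(x_1)+C/r=R_{\Om_0}(x_1)+o(1/\eps).
\]
Using Lemmas \ref{l:clean}(i) and \ref{l:local}(i), we conclude that
\begin{align*}
E_\eps(\Om,X)&\ge\F_{2\delta}(\Om_0)+\tfrac12\gamma\eps^3R_{\Om_0}(x_1)-o(\eps^2)\\
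&\ge\F_{2\delta}(\Om_1)+P(A)+\tfrac12\gamma\eps^3R_A(x_1)-o(\eps^2).
\end{align*}
Now $\F_{2\delta}(\Om_1)\ge E_*$ by Lemma \ref{l:clean}(ii). Since $A\supset B_\eps(x_1)$, scaling gives $P(A)+\frac12\gamma\eps^3R_A(x_1)\ge\cS\eps^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:barrier}]
A path from a minimizer to a configuration of energy less than $E_*$ must leave the closed set $\cN_\delta$. It therefore passes through a point of $\cN_\delta$ that is not interior, and Lemma \ref{l:exit} gives the lower bound.

For the upper bound, fix $\eta\in(0,1)$ and a bounded set $A\supset B_1$ with $P(A)+\frac\gamma2R_A(0)\le\cS+\eta$. Such a set exists, since intersection with $B_s$ does not increase the perimeter and raises $R_A(0)$ by at most $C/s$. In the rest of the proof the constants may depend on $A$.

Let $(\Om,X)$ be a minimizer, with $\Om=K_u$, and let $U$ and $I$ refer to $K=\Om$. Label the charges so that $|x_1|$ is maximal. Then $|x_1|\to1$, and the ray $\{sx_1:s\ge1\}$ stays at distance at least $c\ell$ from the other charges. By \eqref{potest} with $d=\ell$, the maximum principle near $x_1$, and (T3), we have
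\begin{equation}\label{ray}
|\phi_1-U|\le C\ell,\qquad |\nabla\phi_1|\le C
\end{equation}
within distance $c\ell$ of this ray.

We define $(A_t,y_t)$ in two stages. In the first, $y_t=x_1$ and $A_t=A\cap B_s$, with $s$ increasing from $1$ until $A_t=A$. In the second, $A_t=A$ and $y_t$ moves along the ray from $x_1$ to $2x_1$. Set
\[
\Om_t:=\lambda\Om\cup(\lambda^2y_t+\eps A_t),\qquad X_t:=\lambda^2(y_t,x_2,\dots,x_N).
\]
Here $\lambda=\lambda_t\in[1-C\eps^3,1]$ is fixed by $|\Om_t|=|B_1|$. It depends continuously on $t$, because the volume is strictly increasing in $\lambda$ near $1$. By \eqref{shrink}, this is a path in $\mathcal A_\eps$ that starts at $(\Om,X)$, and $P(\Om_t)\le P(\Om)+\eps^2P(A)$.

With $\Om':=\Om\cup(y_t+\lambda^{-2}\eps A_t)$ we have $\Om_t\supset\lambda^2\Om'$, and so $H(\Om_t,X_t)\le\lambda^{-2}H(\Om',\lambda^{-2}X_t)$. In the first stage the last energy is at most $H(\Om,X)$. In the second stage $R_{\Om'}(y_t)\le R_A(0)/\eps$, and by (T2) and \eqref{ray}, replacing $\Om$ with $\Om'$ changes $\phi_1$ by at most $C\eps$. Thus \eqref{remove}, monotonicity and \eqref{ray} give, in both stages,
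\begin{equation}\label{path}
E_\eps(\Om_t,X_t)\le E_*+(\cS+\eta)\eps^2-\gamma\eps^3N\big(I-U(y_t)\big)+C\eps^{9/4},
\end{equation}
where we used $\eps^3N\ell\le C\eps^{9/4}$. We have $U\le I$, and $I-U(2x_1)\to\frac12$. Since $\gamma\eps N\ge4\cS$, the final energy is less than $E_*$. Hence $\mathcal B(\Om,X)\le(\cS+\eta+o(1))\eps^2$, and $\eta$ is arbitrary.
\end{proof}

\begin{remark}\label{r:basin}
Since $U=\min(1,|x|^{-1})+O(h)$ and $h\ll1/(\eps N)$, inequality \eqref{path} shows that for large $\eps N$ the energy drops below $E_*$ when $|y_t|=1+C/(\eps N)$. The upper bound on $\delta$ in \eqref{range} therefore cannot be relaxed to $C/(\eps N)$.
\end{remark}

\section{Case of supercritical charge}\label{s:above}

\begin{proof}[Proof of Theorem \ref{t:unstable}]
Suppose that the statement fails for a sequence $(\Om_n,X_n)$ with $\eps_n\to0$, $\eta_n\to0$ and $q_n\to q$, where $q^2>16\pi$. Let $\rho_n$ be the uniform probability measure on $\bigcup_iB_{\eps_n}(x_{i,n})$, and let $f_n$ be its potential. Since $\eps_nN_n\to\infty$, \eqref{smear} gives
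\[
E_{\eps_n}(\Om_n,X_n)=P(\Om_n)+\tfrac12q_n^2\D_{\Om_n}(\rho_n)+o(1).
\]
With $U=\min(1,|x|^{-1})$, the first two conditions in \eqref{near} imply
\[
\frac1{4\pi}\int a_{\Om_n}|\nabla(f_n-U)|^2=\D_{\Om_n}(\rho_n)-1+o(1).
\]
The energy bound and the isoperimetric inequality then show that $P(\Om_n)\to4\pi$ and $\nabla f_n\to\nabla U$ in $L^2$. In particular, $\rho_n$ converges strongly in $\dot H^{-1}$ to the uniform probability measure $\nu$ on $\Sp$.

Let $M:=\mathrm{diag}(2,-1,-1)$. By cutting off a vector potential, we find a divergence-free field $\xi\in C_c^\infty(B_2;\R^3)$ with $\xi(x)=-Mx$ in $B_{3/2}$. Let $\Theta_{n,t}$ be the flow of $\sum_i\eps_n\xi((x-x_{i,n})/\eps_n)$, and set $\Phi_{n,t}:=e^{tM}\Theta_{n,t}$. The balls $B_{2\eps_n}(x_{i,n})$ are disjoint; we denote their union by $O_n$. For $|t|\le t_0$, with $t_0$ universal, $\Phi_{n,t}$ preserves volume, is a translation on each solvation sphere, and equals $e^{tM}$ outside $O_n$. It therefore defines a path in $\mathcal A_{\eps_n}$. Up to a constant, the energy along this path is
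\[
e_n(t):=P(\Phi_{n,t}(\Om_n))+\tfrac12q_n^2\,\D_{\Phi_{n,t}(\Om_n)}\big((\Phi_{n,t})_\#\rho_n\big).
\]
By scale invariance, $t\mapsto\nabla\Phi_{n,t}$ is bounded in $C^3([-t_0,t_0];L^\infty)$ uniformly in $n$. After a change of variables, the first term of $e_n$ is $\int_{\partial^*\Om_n}|\operatorname{cof}\nabla\Phi_{n,t}\,\nu_{\Om_n}|\,d\mathcal H^2$, where $\nu_{\Om_n}$ is the normal. The second is the energy of $\rho_n$ for the uniformly elliptic coefficient matrix $a_{\Om_n}(\nabla\Phi_{n,t})^{-1}(\nabla\Phi_{n,t})^{-T}$. Hence $e_n$ is bounded in $C^3([-t_0,t_0])$.

We now identify the limit of $e_n$. The coefficient matrices converge in measure, and $\rho_n\to\nu$ strongly. The electrostatic term therefore converges to that of the measure $(e^{tM})_\#\nu$ on the boundary of the dielectric spheroid $K^t:=e^{tM}B_1$. By Newton's theorem on homoeoids, this is the equilibrium measure of $K^t$. Its field vanishes inside $K^t$, so its energy is $I(K^t)$ for every $k$.

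For the perimeter, note that the radial projection of $O_n\setminus B_{1/4}$ to $\Sp$ has area at most $CN_n\eps_n^2\to0$. Choose smooth functions $\zeta_n:\Sp\to[0,1]$ that vanish on this projection and converge to $1$ in $L^1$. Choose also $\chi\in C_c^\infty(\frac14,2)$ with $0\le\chi\le1$ and $\chi(1)=1$. The divergence theorem for the field $\chi(|x|)\zeta_n(\hat x)\hat x$ gives
\[
P(\Om_n,\R^3\setminus O_n)\ge\int_{\Om_n}\zeta_n(\hat x)\Big(\chi'(|x|)+\frac{2\chi(|x|)}{|x|}\Big)dx\to4\pi .
\]
Thus $P(\Om_n,O_n)\to0$, and Reshetnyak's continuity theorem \cite{maggi} gives $P(\Phi_{n,t}(\Om_n))\to P(K^t)$.

It follows that $e_n$ converges in $C^2([-t_0,t_0])$ to $e(t):=P(K^t)+\frac12q^2I(K^t)$. The classical formulas for spheroids give
\[
P(K^t)=4\pi+\tfrac{32\pi}5t^2+O(t^3),\qquad I(K^t)=1-\tfrac45t^2+O(t^3),
\]
so $e''(0)=\frac45(16\pi-q^2)<0$. Hence there are $t_1,c>0$ such that $e_n''\le-c$ on $[-t_1,t_1]$ for large $n$. On the half of this interval on which $te_n'(0)\le0$, the energy is strictly decreasing in $|t|$ and drops by at least $\frac12ct_1^2>\eta_n$. This contradicts the choice of the sequence.
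\end{proof}

\end{document}
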